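\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Diff}{\mathrm{Diff}_{\partial}}

\begin{document}
\title{\bfseries A short computation of the stable cohomology of the mapping class groups with unit tangent bundle coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
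Kawazumi and Souli\'e determined the stable cohomology of the mapping class groups with coefficients in the first homology, and in the first cohomology, of the unit tangent bundle of the surface. We give a short proof of their theorems. It rests on one cocycle identity: on the universal surface bundle, the connecting homomorphism of the unit tangent bundle extension sends the tautological class to the Euler class. The only results on the cohomology of mapping class groups that we assume are Harer stability with constant coefficients and, for the rational statements, the Madsen--Weiss theorem.
\end{abstract}

\section*{Introduction}

Let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g$ with one boundary circle, let $\Gamma_{g,1}$ be its mapping class group relative to the boundary, and let $R$ be a commutative ring. The group $\Gamma_{g,1}$ acts on $H(g)=H_1(\Sigma_{g,1};R)$ and on $\tH(g)=H_1(UT\Sigma_{g,1};R)$, where $UT\Sigma_{g,1}$ is the unit tangent bundle. Kawazumi and Souli\'e \cite{KS} computed the stable cohomology of $\Gamma_{g,1}$ with coefficients in $\tH(g)$ and in its dual. The aim of this note is a simpler proof of their results, recalled as Theorems~\ref{A}--\ref{C} below.

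\paragraph*{Background on stable cohomology.}
For $M$ one of $R$, $H$, $\tH$ or their duals, we write $H^n_\st(M)$ for the inverse limit of the groups $H^n(\Gamma_{g,1};M(g))$ along the maps described in \S\ref{ss:stab}. These form a graded module over $A:=H^*_\st(R)$. Harer \cite{Har85} proved that the limit defining $A$ is attained in each degree. Madsen and Weiss \cite{MW07} proved that
\begin{equation}\label{MW}\tag{MW}
H^*_\st(\bQ)=\bQ[e_1,e_2,\dots],
\end{equation}
the polynomial algebra on the Mumford--Morita--Miller classes $e_i$, of degree $2i$. Coefficients in $H$ were treated rationally by Harer \cite{Har91} and Looijenga \cite{Loo96}. Kawazumi \cite{Kaw98,Kaw08} introduced the twisted classes $m_{i,1}\in H_\st^{2i-1}(H)$, $i\geq1$, and showed that they form an $A$-basis of $H^*_\st(H)$ over the integers.

\paragraph*{Results.}
The representation $\tH(g)$, studied by Trapp \cite{Tra92}, is an extension of $H(g)$ by the trivial module spanned by the class $\theta$ of the fibre circle. Dually, $\tH^\vee(g)$ contains $H^\vee(g)\cong H(g)$. The following statements are \cite[Th.~A, B, C]{KS}, where the first is given for $R=\bZ$ and $\bQ$, and the last for $g\geq5$.

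\begin{athm}[\S\ref{ss:dual}]\label{A}
The $A$-module $H^*_\st(\tH^\vee)$ is free on the images $\tilde m_{i,1}$ of the classes $m_{i,1}$ with $i\geq2$. For $R=\bQ$, it is therefore concentrated in odd degrees $\geq3$.
\end{athm}

\begin{athm}[\S\ref{ss:hom}]\label{B}
Let $R=\bQ$. Then $H^*_\st(\tH)=\bQ\theta\oplus\mathfrak M$ as an $A$-module, where:
\begin{itemize}
\item $\bQ\theta=H^0_\st(\tH)$ is the whole even part, and it is annihilated by every $e_i$;
\item $\mathfrak M$ is the odd part. For $j>i\geq1$, a unique class $M_{i,j}\in H_\st^{2(i+j)-1}(\tH)$ maps to $e_im_{j,1}-e_jm_{i,1}\in H^*_\st(H)$. The module $\mathfrak M$ is presented by these generators and the relations
\[e_iM_{j,l}-e_jM_{i,l}+e_lM_{i,j}=0\qquad(l>j>i\geq1).\]
\end{itemize}
In particular, $H^*_\st(\tH)$ is not a free $A$-module.
\end{athm}

\begin{athm}[\S\ref{ss:dual}]\label{C}
For $g\geq3$, the $\Gamma_{g,1}$-module $H_1(UT\Sigma_{g,1};\bZ)$ is not isomorphic to its dual.
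\end{athm}

In degree $n$, the stable groups are attained as soon as $2g\geq3n+6$; see Proposition~\ref{stability}. This contains the range $g\geq2n+5$ of \cite{KS}.

\paragraph*{Comparison with earlier work.}
As in \cite{KS}, we use the long exact sequences of the two extensions and finish with the Koszul complex. The difficulty is to compute the terms and the connecting maps of these sequences. For this, \cite{KS} relies on four ingredients:
\begin{enumerate}
\item homological stability for polynomial coefficient systems \cite{Iva93,RWW17};
\item Kawazumi's basis theorem \cite{Kaw08};
\item the identification of the extension class with $m_{1,1}$, which goes through Trapp's matrices, Furuta's cocycle for the Earle class \cite{Mor97}, Morita's computation of $H^1(\Gamma_{g,1};H(g))$ \cite{Mor89a} and an evaluation on point-pushing maps;
\item the contraction formula of Kawazumi and Morita \cite[Th.~6.2]{KM01}.
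\end{enumerate}
None of these is assumed here. The last two are replaced by the identity $\delta(k)=e$ of Lemma~\ref{key}, which is obtained by applying a crossed homomorphism to a factor set. The second is reproved in a few lines, and the required cases of the first follow from it.

The class $k$ is Morita's class $k_0$ \cite{Mor89b}. Our proof of the basis theorem follows the known method of \cite{Har91,Loo96,Kaw08}, which is to compute the cohomology of the universal surface in two ways; see also \cite{BT01}. An identity like Lemma~\ref{key}, with $m_{1,1}$ in place of the extension class, appears in Randal-Williams' proof of \cite[Lem.~2.5]{RW23}, where it is deduced from a formula for the class of the diagonal. The point of this note is that the identity is immediate for the extension class itself, and that it determines both connecting maps.

\paragraph*{Outline.}
The cocycle identity is proved in \S\ref{s:1}. Coefficients in $H$ and stability are treated in \S\ref{s:2}, and the theorems are deduced in \S\ref{s:3}.

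\paragraph*{Conventions and notations.}
We take $g\geq2$, and drop it from the notation when it is fixed: $\Sigma=\Sigma_{g,1}$, $\Gamma=\Gamma_{g,1}$, and so on. Unspecified coefficients are $R$, and $M^\vee=\mathrm{Hom}_R(M,R)$. The cohomology of an aspherical space is identified with that of its fundamental group, computed with inhomogeneous cochains. Pullbacks along bundle projections are omitted. Cup products are written by juxtaposition, and a coefficient in $M^\vee$ is always evaluated on the coefficient in $M$ that follows it.

\section{Representations and characteristic classes}\label{s:1}

This section expresses the two connecting maps through a single class $\kappa$, and relates $\kappa$ to the Euler class. No stability is involved.

\subsection{The two extensions}

Since $UT\Sigma$ is homeomorphic to $\Sigma\times S^1$ over $\Sigma$, there are exact sequences of $\Gamma$-modules
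\begin{equation}\label{ses}
0\to R\theta\to\tH\to H\to0,
\qquad\qquad
0\to H^\vee\to\tH^\vee\to R\to0,
\end{equation}
which split over $R$. We denote their connecting maps by $\delta$ and $\delta^\vee$ respectively, identify $R\theta$ with $R$, and put $\kappa=\delta^\vee(1)\in H^1(\Gamma;H^\vee)$.

\begin{lem}\label{formal}
In the cohomology of any group mapping to $\Gamma$, we have $\delta^\vee(a)=\kappa a$ and $\delta(z)=-\kappa z$.
\end{lem}

\begin{proof}
Choose $w\in\tH^\vee$ with $w(\theta)=1$, viewed as a $0$-cochain. Then $dw$ takes values in $H^\vee$ and represents $\kappa$. An $R$-valued cocycle $a$ lifts to $wa$, and $d(wa)=(dw)a$. An $H$-valued cocycle $z$ lifts to a cochain $\tilde z$ with values in $\ker w$. Then $0=d(w\tilde z)=(dw)z+w\,d\tilde z$, and $w\,d\tilde z$ represents $\delta(z)$.
\end{proof}

\subsection{The tautological class and the Euler class}\label{ss:classes}

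Let $\Diff(\Sigma)$ be the group of diffeomorphisms equal to the identity near the boundary. Its components are contractible \cite{ES70}, so its classifying space $B$ is a $K(\Gamma,1)$. We use three bundles over $B$:
\begin{itemize}
\item the universal bundle $E$, with fibre $\Sigma$;
\item the capped bundle $\pi\colon\bar E=E\cup(B\times\bD^2)\to B$, with fibre the closed surface $\Sigma_g$;
\item the vertical unit tangent bundle $U$ of $E$, with fibre $UT\Sigma$.
\end{itemize}
A unit vector at a point of $\partial\Sigma$ gives compatible sections $s$ of all three. Each total space is thus aspherical with fundamental group $\pi_1(F)\rtimes\Gamma$, where $F$ is the fibre. On this group,
\[(a,\phi)\longmapsto[a]\in H_1(F)\]
is a $1$-cocycle. For $\bar E$ and $E$ it takes values in $H=H_1(\Sigma_g)$, and we denote both it and its class by $k$. For $U$ it takes values in $\tH$, and we denote it by $\tilde k$.

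Let $e$ be the Euler class of the vertical tangent bundle of $\bar E$, or its restriction to $E$. Let $\pi_!$ be integration along the fibre of $\bar E$. By definition (compare \cite[\S2.2.1]{KS}), for $i\geq1$,
\[e_i=\pi_!(e^{i+1})\in H^{2i}(\Gamma),\qquad m_{i,1}=\pi_!(ke^i)\in H^{2i-1}(\Gamma;H).\]

Both $k$ and $e$ vanish on the section, and hence on $B\times\bD^2$. As $\bar E=E\cup(B\times\bD^2)$, the product of a class vanishing on $E$ with a class vanishing on $B\times\bD^2$ is zero. Therefore, for $x,x'\in H^*(\bar E)$,
\begin{equation}\label{support}
x|_E=x'|_E\quad\Longrightarrow\quad xk=x'k\ \text{ and }\ xe=x'e.
\end{equation}

\begin{lem}\label{key}
In $H^2(E)$, we have $\delta(k)=e$. Equivalently, $-\kappa k=e$.
\end{lem}

\begin{proof}
The oriented circle bundle $U\to E$ gives a central extension $1\to\langle t\rangle\to\pi_1U\to\pi_1E\to1$, where $t$ is the fibre circle. Choose a set-theoretic section $\sigma$, and write
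\[\sigma(x)\sigma(y)=t^{f(x,y)}\sigma(xy).\]
The factor set $f$ is the obstruction cocycle to a section of the circle bundle, so it represents $e$. Apply the cocycle $\tilde k$ to this equation. Since $\tilde k(t)=\theta$ and $t$ acts trivially on $\tH$, we get
\[\tilde k(\sigma(x))+x\cdot\tilde k(\sigma(y))=f(x,y)\,\theta+\tilde k(\sigma(xy)).\]
Thus $\tilde k\circ\sigma$ is a lift of $k$ to $\tH$ with coboundary $f\theta$. The second formula follows by Lemma~\ref{formal}.
\end{proof}

\section{Symplectic coefficients and stability}\label{s:2}

We now compute $H^*(\Gamma;H)$ in a range, and deduce stability for all our coefficients. The input is Harer's theorem, with the bounds due to Boldsen and Randal-Williams.

\begin{thm}[{\cite{Har85}, \cite[Th.~1.1]{Wah13}}]\label{harer}
The map $\Gamma_{g,2}\to\Gamma_{g,1}$ that caps a boundary circle induces an isomorphism on integral homology in degrees $\leq2g/3$. The inclusion $\Gamma_{g,1}\to\Gamma_{g+1,1}$ does so in degrees $\leq(2g-2)/3$.
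\end{thm}

By universal coefficients, the same holds for cohomology with coefficients in $R$.

\subsection{The twisted Mumford--Morita--Miller classes}

Put $\omega=\pi_!(kk)\in H^0(\Gamma;H\otimes H)$. On a fibre, $k$ is the identity of $H^1(\Sigma_g;H)=\mathrm{End}(H)$, so $\omega$ is the cup product form on $H^\vee=H^1(\Sigma_g)$. Hence $y\mapsto y\omega$ is the Poincar\'e duality isomorphism $H^\vee\to H$, and we use it to identify these two modules. (The opposite sign convention would only replace each $\tilde m_{i,1}$ by its negative.)

\begin{prop}\label{dictionary}
For all $n$, the map $y\mapsto yk$ is an isomorphism from $H^n(\Gamma;H^\vee)$ onto the kernel of $s^*\colon H^{n+1}(E)\to H^{n+1}(B)$. It sends $m_{i,1}$ to $e^i$. In particular, $\kappa=-m_{1,1}$.
\end{prop}

\begin{proof}
As $s^*$ is split surjective, its kernel is $H^{n+1}(E,s(B))$. The fibre pair $(\Sigma,*)$ has cohomology only in degree $1$, where it is $H^\vee$. So the Serre spectral sequence of the pair has a single row, and gives $H^{n+1}(E,s(B))\cong H^n(\Gamma;H^\vee)$. The class $k$ lifts to $H^1(E,s(B);H)$ and is the identity on a fibre. By multiplicativity, this isomorphism takes $yk$ to $\pm y$, which proves the first claim.

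Since $s^*e=0$, there is a unique $y_i$ such that $y_ik=e^i$ on $E$. By \eqref{support} and the projection formula,
\[m_{i,1}=\pi_!(e^ik)=\pi_!(y_ikk)=y_i\omega,\]
that is, $m_{i,1}=y_i$ under our identification. Finally, $y_1=-\kappa$ by Lemma~\ref{key}.
\end{proof}

\begin{prop}\label{basis}
If $3(n+1)\leq2g$, each class of $H^n(\Gamma;H)$ is uniquely a sum $\sum_{i\geq1}a_im_{i,1}$ with $a_i\in H^{n+1-2i}(\Gamma)$.
\end{prop}

\begin{proof}
Up to equivariant homotopy equivalence, $UT\Sigma$ is the space of oriented embeddings of a disc in the interior of $\Sigma$. The group $\Diff(\Sigma)$ acts transitively on this space, with stabiliser equivalent to $\Diff(\Sigma_{g,2})$. So $U$ is a $K(\Gamma_{g,2},1)$ and $U\to B$ induces the capping map; this is the Birman sequence of \cite[\S4.2.5]{FM12}.

By Theorem~\ref{harer}, the composite $H^j(B)\to H^j(E)\to H^j(U)$ is an isomorphism for $j\leq2g/3$. In these degrees, the Gysin sequence of $U\to E$ therefore breaks into exact sequences
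\[0\longrightarrow H^{j-2}(E)\overset{e}{\longrightarrow}H^j(E)\longrightarrow H^j(U)\longrightarrow0,\]
split by $H^j(B)$. By induction on $j$, each class of $H^j(E)$ is uniquely a sum $\sum_{i\geq0}a_ie^i$ with $a_i\in H^{j-2i}(B)$. Its image under $s^*$ is $a_0$. Take $j=n+1$ and apply Proposition~\ref{dictionary}.
\end{proof}

\subsection{The stabilisation maps}\label{ss:stab}

Write $\Sigma_{g+1,1}=\Sigma_{1,1}\natural\Sigma_{g,1}$. As $\Gamma_{g,1}$-modules,
\[H(g+1)=H(1)\oplus H(g),\qquad\tH(g+1)=\bigl(\tH(1)\oplus\tH(g)\bigr)/R(\theta,-\theta),\]
with trivial action on $H(1)$ and $\tH(1)$. A framing of $\Sigma_{1,1}$ gives a retraction $\tH(1)\to R\theta$. This yields an equivariant retraction $\tH(g+1)\to\tH(g)$ which fixes $\theta$ and covers the projection $H(g+1)\to H(g)$. For the dual modules we use the restriction maps. The projection of $H$ and the restriction of $H^\vee$ agree under Poincar\'e duality, because the sum $H(1)\oplus H(g)$ is orthogonal.

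Together with $\Gamma_{g,1}\to\Gamma_{g+1,1}$, these coefficient maps induce the stabilisation maps of \cite[\S2.2]{KS}, which go from genus $g+1$ to genus $g$. They commute with the long exact sequences of \eqref{ses}.

\begin{prop}\label{stability}
The stabilisation maps preserve the classes $m_{i,1}$. If $2g\geq3n+6$, they are isomorphisms in degree $n$ for the coefficients $R$, $H$, $\tH$ and $\tH^\vee$.
\end{prop}

\begin{proof}
Take the base point on $\partial\Sigma_{g,1}\cap\partial\Sigma_{g+1,1}$. The bundle map $E(g)\to E(g+1)$ pulls $e$ back to $e$, and pulls $k$ back to the image of $k$ under $H(g)\subset H(g+1)$. So the stabilisation $y$ of $m_{i,1}$ satisfies $yk=e^i$ on $E(g)$, and $y=m_{i,1}$ by Proposition~\ref{dictionary}.

Let $2g\geq3n+6$. Theorem~\ref{harer} gives isomorphisms in degrees $\leq n+1$ for the coefficients $R$. Proposition~\ref{basis} then gives the same for $H\cong H^\vee$. The five lemma gives isomorphisms in degree $n$ for $\tH$ and $\tH^\vee$.
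\end{proof}

Consequently, the long exact sequences of \eqref{ses} remain exact in the limit, and
\begin{equation}\label{free}
H^*_\st(H)=\bigoplus_{i\geq1}A\,m_{i,1}\quad\text{is free on the classes }m_{i,1}.
\end{equation}

\section{Computation of the stable twisted cohomology}\label{s:3}

It remains to read off the kernels and cokernels of $\delta^\vee$ and $\delta$ in the basis \eqref{free}.

\subsection{Coefficients in the first cohomology group}\label{ss:dual}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{formal} and Proposition~\ref{dictionary}, the map $\delta^\vee\colon A\to H_\st^{*+1}(H^\vee)$ is $a\mapsto-m_{1,1}a$. By \eqref{free}, it is injective with image the summand $A\,m_{1,1}$. The long exact sequence thus identifies $H^*_\st(\tH^\vee)$ with its cokernel, which is free on the $m_{i,1}$ with $i\geq2$. For $R=\bQ$, the algebra $A$ lies in even degrees by \eqref{MW}.
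\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $R=\bZ$. For $g\geq3$, degree $0$ is in the stable range, so $\tH^\vee(g)$ has no nonzero invariant by Theorem~\ref{A}. But $\theta$ is a nonzero invariant of $\tH(g)$.
\end{proof}

\subsection{Coefficients in the first homology group}\label{ss:hom}

\begin{prop}\label{connecting}
For all $g\geq 2$ and $i\geq1$, we have $\delta(m_{i,1})=e_i$. Hence, for any $R$, there is an exact sequence of $A$-modules
\[0\longrightarrow\bigl(A/(e_1,e_2,\dots)\bigr)\theta\longrightarrow H^*_\st(\tH)\longrightarrow\Bigl\{\textstyle\sum_ia_im_{i,1}\ :\ \sum_ia_ie_i=0\Bigr\}\longrightarrow0.\]
\end{prop}

\begin{proof}
By Lemma~\ref{key}, the classes $-\kappa k$ and $e$ of $H^2(\bar E)$ agree on $E$. So Lemma~\ref{formal}, the projection formula and \eqref{support} give
\[\delta(m_{i,1})=-\kappa\,\pi_!(ke^i)=\pi_!(-\kappa k\,e^i)=\pi_!(e^{i+1})=e_i.\]
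In degree $n$, it follows that $\delta(\sum a_im_{i,1})=(-1)^{n+1}\sum a_ie_i$. By \eqref{free}, the outer terms of the sequence are therefore the cokernel and the kernel of $\delta\colon H^*_\st(H)\to A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By \eqref{MW}, the left term in Proposition~\ref{connecting} is $\bQ\theta$, in degree $0$ and killed by the $e_i$, while the right term $\ker\delta$ lies in odd degrees. As $A$ is even, the even and odd parts of $H^*_\st(\tH)$ are submodules. So the even part is $\bQ\theta$, and the odd part $\mathfrak M$ maps isomorphically onto $\ker\delta$. This gives the existence and uniqueness of the classes $M_{i,j}$.

Let $\cE$ be the vector space with basis $x_1,x_2,\dots$. The Koszul complex of the polynomial algebra $A$,
\[\cdots\longrightarrow A\otimes\Lambda^3\cE\overset{\partial_3}{\longrightarrow}A\otimes\Lambda^2\cE\overset{\partial_2}{\longrightarrow}A\otimes\cE\overset{\partial_1}{\longrightarrow}A\longrightarrow\bQ\longrightarrow0,\]
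is exact, being a union of Koszul resolutions in finitely many variables \cite[\S4.5]{Wei94}. Its first differentials are
\begin{gather*}
\partial_1(x_i)=e_i,\qquad\partial_2(x_i\wedge x_j)=e_ix_j-e_jx_i,\\
\partial_3(x_i\wedge x_j\wedge x_l)=e_i\,x_j\wedge x_l-e_j\,x_i\wedge x_l+e_l\,x_i\wedge x_j.
\end{gather*}
Sending $x_i$ to $m_{i,1}$ identifies $\partial_1$ with $\delta$. Hence $\mathfrak M\cong\ker\partial_1\cong\operatorname{coker}\partial_3$, with $M_{i,j}$ corresponding to $x_i\wedge x_j$. This is the stated presentation. Finally, $A$ is a domain and $e_1\theta=0$, so $H^*_\st(\tH)$ is not free.
\end{proof}

\begin{rmk}
The Koszul complex and its truncation are minimal free resolutions of $\bQ\theta$ and $\mathfrak M$. So we also recover the formula $\mathrm{Tor}^A_j(\bQ,H^*_\st(\tH))\cong\Lambda^j\cE\oplus\Lambda^{j+2}\cE$ of \cite[\S3.2.2]{KS}.
\end{rmk}

\begin{rmk}
The appeal to \eqref{MW} is inherent in the statement. By Proposition~\ref{connecting}, whose proof does not use \eqref{MW}, the kernel of $H^*_\st(\tH)\to H^*_\st(H)$ is $(A/(e_1,e_2,\dots))\theta$. Theorem~\ref{B} therefore implies that the $e_i$ generate $H^*_\st(\bQ)$, which is Mumford's conjecture.
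\end{rmk}

\end{document}
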